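# One disc suffices: boundary nondegeneracy of pseudoholomorphic diffeomorphisms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem.** *Let $D\Subset M$ and $D'\Subset M'$ be domains with $C^2$ boundary in smooth almost complex manifolds $(M,J)$ and $(M',J')$ of complex dimension $n$. Suppose that $D'$ has a $C^2$ defining function $\rho$ on a neighbourhood $U$ of $\partial D'$ which is plurisubharmonic on $U\cap D'$. If a pseudoholomorphic diffeomorphism $F:D\to D'$ has a $C^2$ extension $\overline D\to\overline{D'}$, then this extension is a diffeomorphism.*

Throughout, $G=F^{-1}:D'\to D$, and $\Delta_R=\{|\zeta|<R\}\subset\mathbb C$. Call $W\subset M$ a *Cauchy set* if there is a constant $C$ such that $|df(0)|\le C/R$ for every $J$-holomorphic map $f:\Delta_R\to W$.

### Previous work

Fornæss [F] proved this result for bounded pseudoconvex domains in $\mathbb C^n$. The almost complex statement is due to Diederich and Sukhov [DS], and theirs is the only proof I know. They first declare the problem local and assume that $F$ is a diffeomorphism between small coordinate pieces of $D$ and $D'$. What they use from this is:

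> **(L)** Every $q\in\partial D'$ has a neighbourhood $B$ such that $G(B\cap D')$ is a Cauchy set.

They then apply the Hopf lemma, foliate the target by pseudoholomorphic discs, and straighten the foliation by several changes of coordinates. Finally they intersect the leaves with the images of two rays and integrate a Kobayashi metric estimate between the intersection points.

### What is new

**A shorter argument (Section 2).** After the Hopf lemma, that whole construction is replaced by one derivative at the centre of one disc. No foliation, adapted coordinates, intersection points or integration are needed. The idea of using tangential discs of radius $\sqrt t$ is kept from [DS].

Section 2 is a complete proof in the localized setting of [DS]. It is also complete whenever $D$ is itself a Cauchy set. This holds in $\mathbb C^n$, and whenever there is a strictly plurisubharmonic function near $\overline D$ [GS, IR], as for Stein structures.

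**A proof of (L) (Section 3).** The reduction to (L) is not justified in [DS], and the statement is in fact not local. The map
$$F(z_1,z_2)=(z_1z_2,z_2)$$
is an automorphism of $\{\operatorname{Re}z_2<0\}$ and satisfies every hypothesis except boundedness, yet $dF_0$ is singular. So compactness of $\overline D$ must be used, and a relatively compact domain need not be a Cauchy set.

To obtain the theorem as stated, I prove that the fibres of $F$ are points. This is the longer part of the paper. It replaces nothing in [DS]: it supplies a step that their argument also needs.

### Tools

Besides the planar Hopf lemma, three standard facts are quoted.

* **(A)** For unit vectors $v$ based in a compact subset of an almost complex manifold, there are pseudoholomorphic discs $f$, of a fixed radius and with uniformly bounded $C^2$ norm, such that $df_0(1)=v$. See [NW] or [IR, Proposition 1.1].
* **(B)** Every point of $M$ has a neighbourhood that is a Cauchy set [IR, Lemma 1.5].
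* **(C)** (Frostman.) A compact set with Hausdorff measure $\mathcal H^d>0$ carries a probability measure giving mass at most $CR^d$ to every ball of radius $R$ [M, Theorem 8.8].

Fix Hermitian metrics on $M$ and $M'$. Fix also a smooth vector field $\xi$ on $M$ pointing into $D$ along $\partial D$, and write $p_t$ for the image of $p$ under its flow. The letters $c,C$ denote positive constants.

## 2. Proof of the theorem, given (L)

Since $F:D\to D'$ is a homeomorphism and $\overline D$ is compact, $F(\partial D)=\partial D'$. Put $u=\rho\circ F$.

**The Hopf lemma.** For $p\in\partial D$, take a disc $f$ with $df_0(1)=\xi(p)$. On a small disc $\{|\zeta-\varepsilon|<\varepsilon\}$ the function $u\circ f$ is negative and subharmonic, and it vanishes at $0$. By the Hopf lemma and compactness of $\partial D$,
$$du_p(\xi)<0,\qquad u(p_t)\le -ct\qquad(p\in\partial D,\ t\ge0\text{ small}).\tag{1}$$

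**The differential is invertible.** Suppose that $dF_p(a)=0$ for some $p\in\partial D$ and $a\neq0$. The complex linear form $\ell(v)=du(v)-i\,du(Jv)$ has $C^1$ coefficients, with $\ell_p(a)=0$ and $\ell_p(\xi)\ne0$. Extend $a$ to a smooth vector field and replace it by $a-\frac{\ell(a)}{\ell(\xi)}\xi$. Now $a$ is a $C^1$ field with the same value at $p$, and $\ell(a)\equiv0$.

For small $t>0$, the nonzero vector $v_t=dF(a(p_t))$ therefore satisfies
$$|v_t|\le Ct,\qquad d\rho(v_t)=d\rho(J'v_t)=0.$$
Let $f$ be the disc given by (A) for $v_t/|v_t|$. Then $\rho\circ f$ has a critical point at $0$, so by (1),
$$\rho(f(\zeta))\le-ct+C|\zeta|^2.$$
Hence $f$ maps a disc of radius $c\sqrt t$ into $D'$, close to $F(p)$. Applying (L) to $G\circ f$ gives
$$\frac ct\le\frac{|a(p_t)|}{|v_t|}=|d(G\circ f)(0)|\le\frac C{\sqrt t}.$$
This is false for small $t$.

Thus $F:\overline D\to\overline{D'}$ is a surjective local diffeomorphism of manifolds with boundary. If two points had the same image, disjoint neighbourhoods of them would have images that overlap in $D'$. This contradicts injectivity on $D$. ∎

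## 3. Condition (L) always holds

**Proposition.** *For every $q\in\partial D'$, the fibre $K=F^{-1}(q)$ is a single point.*

By compactness of $\overline D$, it follows that $G(w)$ tends to this point as $w\to q$. Then (B) gives (L), which completes the proof of the theorem.

The proposition is modelled on the fact that a compact analytic set of positive dimension carries a fundamental class. The proof borrows two classical devices, Lelong's density computation and the cutoff argument of the Skoda–El Mir theorem; see [D, Chapter III], and [E] for the almost complex setting. Both are carried out below with Stokes' theorem. The correction terms $r^{1/3}$ imitate Chirka's plurisubharmonic function [IR, Lemma 1.4].

### Step 1. The topology and dimension of $K$

Let $V$ be a neighbourhood of $K$ in $M$. Choose a neighbourhood $B$ of $q$ with $B\cap D'$ contractible and $F^{-1}(B)\subset V$. The flow of $\xi$ pushes a smaller neighbourhood of $K$, within $V$, into the contractible open set $G(B\cap D')$. Consequently *$K$ is connected, and every closed form of positive degree near $K$ is exact near $K$.*

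Put $m=n-1$. Choose coordinates $w$ centred at $q$ with $J'(0)$ standard and $\rho=\operatorname{Re}w_n+O(|w|^2)$. By (1),
$$dF_p(\mathbb C\xi)\ \text{ is transverse to }\ \mathbb C^m=\{w_n=0\}\qquad(p\in K).\tag{2}$$
So the component $F_n$, extended across $\partial D$, is a submersion along $K$. Hence $\mathcal H^{2m+1}(K)=0$.

Let $k\le m$ be the least nonnegative integer with $\mathcal H^{2k+1}(K)=0$. If $k=0$, the connected set $K$ is a point. We assume $k\ge1$, so that $\mathcal H^{2k-1}(K)>0$, and derive a contradiction.

### Step 2. Positive exact forms

Let $\omega$ be the fundamental form of the Hermitian metric on $M$; it need not be closed. Near $K$, write $\omega^k$ as a finite sum
$$\omega^k=\sum_i\Phi_i^*(y_0\,dy_1\wedge\dots\wedge dy_{2k}),\qquad\Phi_i:M\to\mathbb R^{2k+1}\text{ smooth}.$$
The compact set $\bigcup_i\Phi_i(K)$ has measure zero. Take a test function $0\le\psi\le1$, equal to $1$ near this set, with $\int\psi$ small.

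Convolution with the gradient of the Newton kernel gives a form $\sigma$ with $d\sigma=\psi\,dy_0\wedge\dots\wedge dy_{2k}$ and $|\sigma|\le C(\int\psi)^{1/(2k+1)}$. So near $K$ the form $\omega^k-\sum_i\Phi_i^*\sigma$ is closed and is positive on complex $k$-planes. By Step 1 it equals $d\beta$ near the closure of a relatively compact neighbourhood $V$ of $K$.

We now add a pole to $\beta$. On any complex Euclidean space, with coordinates $x_\nu$, put
$$r=|x|,\qquad\lambda=\tfrac12\operatorname{Im}\sum\bar x_\nu\,dx_\nu,\qquad\Gamma_j[h]=h(r)\,r^{-2j}\,\lambda\wedge(d\lambda)^{j-1}.$$
Write $e_I=\bigwedge_{\nu\in I}\frac i2dx_\nu\wedge d\bar x_\nu$. In unitary coordinates in which a given point is $(r,0,\dots,0)$, we have $dr\wedge\lambda=\frac r2e_{\{1\}}$ at that point. Hence, summing over $|I|=j$,
$$d\Gamma_j[h]=j!\,r^{-2j}\Big(h\sum_{1\notin I}e_I+\frac{rh'}{2j}\sum_{1\in I}e_I\Big).\tag{3}$$

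For $p\in K$ and small $t\ge0$, let $\delta=\operatorname{dist}(\cdot,p_t)$. Consider $\Gamma_k[1+r^{1/3}]$ in unitary normal coordinates at $p_t$, where $r=\delta$. By (3), its differential is at least $c\delta^{1/3-2k}$ on standard complex $k$-planes. Passing to $J$-complex planes costs only $O(\delta^{1-2k})$.

Cut this form off at a small fixed radius and add a large multiple of $\beta$. We obtain a form $\gamma$ on $V\setminus\{p_t\}$ with
$$|\gamma|\le C\delta^{1-2k},\qquad|d\gamma|\le C\delta^{-2k},\qquad d\gamma\ge c\,\delta^{1/3-2k}\ \text{ on complex $k$-planes}.\tag{4}$$
Here and below, constants are independent of $p$ and $t$.

### Step 3. Paraboloids

From now on $x\in\mathbb C^m$ and $r=|x|$. The map $A_wx=\frac12(x-J'(w)ix)$ is complex linear from $\mathbb C^m$ to $T_wM'$, and $A_0x=x$. Set
$$P_t(x)=F(p_t)+A_{F(p_t)}x-(0,\dots,0,Nr^2).$$
By (1),
$$\rho\circ P_t\le-ct-Nr^2+C(t^2+r^2+N^2r^4),$$
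with $C$ independent of $N$. Fix $N$ large and then $r_0$ small. For small $t\ge0$ and $r\le r_0$, the map $g_t=G\circ P_t$ is then defined, except at $(t,x)=(0,0)$, and takes values in $V$.

We have $g_t(0)=p_t$ for $t>0$. As $t\to0$, the maps $g_t$ converge in $C^1$ away from $x=0$ to $g_0$, **which does not depend on $p$**. Writing $\delta$ for $\delta\circ g_t$, we have $r\le C\delta$, because $F$ is Lipschitz.

The maps $g_t$ are nearly holomorphic. At $w=P_t(x)$, put $H=dG_w\circ A_w$. This is complex linear, with singular values $s_1\ge\dots\ge s_m\ge c$ because $dF$ is bounded. We have $dP_t=A_w+O(r)$. By (2), the error splits boundedly along $A_w\mathbb C^m\oplus dF(\mathbb C\xi)$, so
$$dg_t=H\circ(\mathrm{Id}+O(r))+O(r).$$
Since $s_m\ge c$, the real exterior powers satisfy
$$\|\Lambda^idg_t-\Lambda^iH\|\le Cr\,\|\Lambda^iH\|.\tag{5}$$
With $S_j=(s_1\cdots s_j)^2$ and $S_0=1$, we have $\|\Lambda^{2j}H\|=S_j$ and $\|\Lambda^{2j-1}H\|=\sqrt{S_jS_{j-1}}$.

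On $\mathbb C^m\setminus\{0\}$ take the closed form
$$\Theta=d\Gamma_{m-k}[1+r^{1/3}]=\sum c_Ie_I\qquad(\Theta=1\text{ if }k=m).$$
By (3), $cr^{1/3}\le r^{2(m-k)}c_I\le C$. Let $v_I$ be the real Jacobian of $H$ on the coordinate $k$-plane $L_I$ complementary to $I$. Then $\sum v_I$ is the $k$-th elementary symmetric function of the $s_\nu^2$, so it is at least $S_k$. Define
$$\tau_t=\sum c_Iv_I\ \ge\ c\,r^{1/3-2(m-k)}S_k,\qquad\mu_t=r^{-2(m-k+1)}S_{k-1}.$$
We identify top-degree forms with their densities, so that $\tau_t=H^*\omega^k\wedge\Theta/k!$.

We need two pointwise estimates. First, (4), (5) and $r\le C\delta$ give, for small $r_0$,
$$g_t^*d\gamma\wedge\Theta\ \ge\ (c\delta^{1/3}-Cr^{2/3})\,\delta^{-2k}\tau_t\ \ge\ c'\,\delta^{1/3-2k}\tau_t.\tag{6}$$
Second, let $\eta$ be a $1$-form on $\mathbb C^m$ and $\varphi$ a $(2k-1)$-form on $M$. Since $\|\Lambda^{2k-1}(H|_{L_I})\|\le\sqrt{v_IS_{k-1}}$, (5) gives
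$$|\eta\wedge g_t^*\varphi\wedge\Theta|\le C|\eta||\varphi|\sum c_I\big(\sqrt{v_I}+r\sqrt{S_k}\big)\sqrt{S_{k-1}}\le Cr|\eta||\varphi|\sqrt{\tau_t\mu_t}.\tag{7}$$

### Step 4. Every cutoff has energy at least $c$

Let $\chi$ be a test function on $\{r<r_0\}$ equal to $1$ near $0$, and let $t>0$. Apply Stokes' theorem to $\chi^2g_t^*\gamma\wedge\Theta$ on $\{r>b\}$, and let $b\to0$.

To find the boundary term, note that $dg_t(0)=H$ is complex linear and injective. Put $\alpha=\lambda/r^2$, and let $\alpha_H$ be the pullback by $H$ of the corresponding form on $\mathbb C^n$. We have $\Gamma_j[1]=\alpha\wedge(d\alpha)^{j-1}$. After rescaling, the integral over $\{r=b\}$ therefore tends to
$$\int_{S^{2m-1}}\alpha_H\wedge(d\alpha_H)^{k-1}\wedge(d\alpha)^{m-k}.$$
Both $\alpha$ and $\alpha_H$ are invariant under $x\mapsto e^{i\theta}x$ and equal $d\theta/2$ on the orbits. So $d\alpha$ and $d\alpha_H$ descend to cohomologous forms on $\mathbb{CP}^{m-1}$, and the integral equals $\pi\int_{\mathbb{CP}^{m-1}}(d\alpha)^{m-1}=\pi^m$. Thus
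$$\pi^m+\int\chi^2g_t^*d\gamma\wedge\Theta=-2\int\chi\,d\chi\wedge g_t^*\gamma\wedge\Theta.$$
By (4), (6) and (7),
$$\pi^m+c\int\chi^2\delta^{1/3-2k}\tau_t\le C\int|\chi|\,r|d\chi|\,\delta^{1-2k}\sqrt{\tau_t\mu_t}.$$
Absorbing by the Cauchy–Schwarz inequality, and using that $\delta$ is bounded, we get
$$1+\int\chi^2\tau_t\le C\int r^2|d\chi|^2\,\delta^{-(2k-5/3)}\mu_t.\tag{8}$$

Drop the integral on the left and let $t\to0$. The right side then depends on $p$ only through $\delta=\operatorname{dist}(g_0(x),p)$. Average over $p\in K$ using the measure from (C) with $d=2k-1$. Since $2k-\frac53<d$, the average of $\delta^{-(2k-5/3)}$ is bounded uniformly in $x$. Therefore
$$\int r^2|d\chi|^2\mu_0\ge c\qquad\text{for every such }\chi.\tag{9}$$

### Step 5. Some cutoffs have arbitrarily small energy

Let $Q=\{r<r_0/2\}$. Using (8) with one fixed $\chi$ gives $\int_Q\tau_t\le C$ for small $t>0$.

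Put $h=1/\log(1/r)$, so that $rh'=h^2$, and let $\Gamma=\Gamma_{m-k+1}[h]$. By (3) and (5), for small $r_0$,
$$d\Gamma\wedge g_t^*\omega^{k-1}\ge(ch^2-Crh)\mu_t\ge c'h^2\mu_t.$$
Also $\Gamma=\eta\wedge\Theta$, where $\eta$ is a multiple of $\lambda$ with $r|\eta|\le h$.

For $t>0$, apply Stokes' theorem to $\Gamma\wedge g_t^*\omega^{k-1}$ on $Q\cap\{r>b\}$. The inner boundary term is $O(h(b)b^{2k-2})$ for fixed $t$, so it tends to $0$ with $b$. The outer boundary term is bounded uniformly in $t$. By (7) with $\varphi=d(\omega^{k-1})$,
$$\int_Qh^2\mu_t\le C+C\int_Qh\sqrt{\tau_t\mu_t}\le C+C\Big(\int_Qh^2\mu_t\Big)^{1/2}.$$
The left side is finite for $t>0$, because $h^2r^{-2m}$ is integrable. So it is bounded uniformly in $t$, and Fatou's lemma gives $\int_Qh^2\mu_0<\infty$.

Finally, fix a smooth function $\kappa$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Take $\chi=\kappa(h/\varepsilon)$. On the support of $d\chi$ we have $r|d\chi|\le Ch^2/\varepsilon\le Ch$. Hence
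$$\int r^2|d\chi|^2\mu_0\le C\int_{\{h\le\varepsilon\}}h^2\mu_0\longrightarrow0\qquad(\varepsilon\to0).$$
This contradicts (9), which proves the proposition and the theorem. ∎
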